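\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Rf}{\mathit{Ref}}
\newcommand{\Dnr}{\mathit{Dnr}}
\newcommand{\Snr}{\mathit{Snr}}
\newcommand{\Coll}{\mathit{Coll}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\FP}{\mathbb P}
\newcommand{\FQ}{\mathbb Q}
\newcommand{\FU}{\mathbb U}
\newcommand{\FZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\rest}{{\upharpoonright}}

\title{The possible patterns of reflection below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
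\maketitle

\begin{abstract}
Assuming infinitely many supercompact cardinals, we determine exactly which
combinations of stationary reflection, dense non-reflection and strong
non-reflection can hold at the cardinals $\aleph_n$. We also show that the two
basic independence results of Cummings and Shelah have the consistency
strength of a Mahlo cardinal.
\end{abstract}

\section{Introduction}

A set of ordinals $S$ \emph{reflects} at an ordinal $\alpha$ of uncountable
cofinality when $S\cap\alpha$ is stationary in $\alpha$. We are concerned with
the way in which reflection depends on the cofinality of $\alpha$ and on the
cofinality of the points of $S$. The notation is that of Cummings and Shelah
\cite{CS}.

\begin{definition}
Let $\kappa<\lambda<\mu$ be regular. Put
$T^\mu_\kappa=\{\alpha<\mu:\cf(\alpha)=\kappa\}$ and
$S^n_k=T^{\aleph_n}_{\aleph_k}$.
\begin{enumerate}
\item $\Rf(\mu,\lambda,\kappa)$ says that each stationary subset of
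$T^\mu_\kappa$ reflects at some point of $T^\mu_\lambda$.
\item $\Dnr(\mu,\lambda,\kappa)$ says that each stationary subset of
$T^\mu_\kappa$ has a stationary subset which reflects at no point of
$T^\mu_\lambda$.
\item $\Snr(\mu,\lambda,\kappa)$ says that some $F:T^\mu_\kappa\to\lambda$ has
the following property: each $\alpha\in T^\mu_\lambda$ has a club $C$ with $F$
strictly increasing on $C\cap T^\mu_\kappa$.
\end{enumerate}
For $k<m<n<\omega$ we abbreviate $\Rf(\aleph_n,\aleph_m,\aleph_k)$ to
$\Rf(n,m,k)$, and say that $\Rf$ holds \emph{at the triple} $\{k,m,n\}$. We do
the same for $\Dnr$ and $\Snr$.
\end{definition}

Cummings and Shelah used a weakly compact cardinal to obtain models of
$\Rf(3,2,0)+\Snr(3,2,1)$ and of $\Rf(3,2,1)+\Dnr(3,2,0)$. From stronger
hypotheses they showed that either $\Snr(3,1,0)$ or $\Rf(3,1,0)$ can be added to
the first of these. They also found some limits on independence, among them the
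implications (for $k<l<m<n$)
\begin{equation}\label{old}
\begin{split}
\Rf(n,m,l)+\Rf(n,l,k)&\Longrightarrow\Rf(n,m,k),\\
\Rf(n,m,k)+\Rf(m,l,k)&\Longrightarrow\Rf(n,l,k).
\end{split}
\end{equation}
Jech and Shelah \cite{JS}, and later Cummings and Wylie \cite{CW}, studied the
stronger notion of full reflection at the $\aleph_n$. Cummings, D\v zamonja and
Shelah \cite{CDS} showed that strong non-reflection can hold for many
cofinalities and fail for many others. Friedman and Levine \cite{FL} proved an
Easton-style theorem on the cardinals at which stationary sets of one fixed
cofinality reflect. We will let all three parameters and all three principles
vary together.

The answer is phrased in terms of two operations on finite sets.

\begin{definition}
A \emph{chain} is a nonempty finite subset of $\omega$. Let
$R\subseteq[\omega]^3$. A family of chains, each with at least two elements, is
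\emph{$R$-closed} iff it is closed under
\begin{enumerate}
\item \emph{deletion} of an element other than the least and the greatest;
\item \emph{insertion} of $b$ between consecutive elements $a<c$ of the chain,
provided that $a<b<c$ and $\{a,b,c\}\in R$.
\end{enumerate}
The least $R$-closed family containing $\tau$ is $\cl_R(\tau)$.
\end{definition}

\begin{definition}
A \emph{pattern} is a sequence $(R,D,N)$ of three subsets of $[\omega]^3$. The
pattern \emph{of a model} consists of the sets of triples at which $\Rf$, $\Dnr$
and $\Snr$ respectively hold in that model. A pattern is \emph{admissible} iff
\begin{enumerate}
\item[(A1)] $N\subseteq D$ and $D\cap R=\emptyset$;
\item[(A2)] for all $k<n$, every triple in $\cl_R(\{k,n\})$ is in $R$;
\item[(A3)] if $\tau$ is a triple and $\tau\notin D$, then
$\cl_R(\tau)\cap D=\emptyset$;
\item[(A4)] if $k\le k'<m<n'\le n$ and $\{k,m,n\}\in N$, then
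$\{k',m,n'\}\in N$.
\end{enumerate}
\end{definition}

Our results are as follows. The first two together form the main theorem.

\smallskip\noindent{\bf Theorem \ref{main}:} If there are infinitely many
supercompact cardinals, then every admissible pattern is the pattern of a generic
extension in which GCH holds below $\aleph_\omega$.

\smallskip\noindent{\bf Theorem \ref{sound}:} The pattern of the universe is
admissible.

\smallskip\noindent{\bf Theorem \ref{nobasis}:} The implications between
instances of $\Rf$ are not generated by those involving a bounded number of
cardinals. In particular they are not generated by (\ref{old}).

\smallskip\noindent{\bf Theorem \ref{beyond}:} If $1\le k<m$, $m\ge4$ and
$\Snr(n,m,k)$ holds for all $n>m$, then
$\Dnr(\aleph_{\omega+1},\aleph_m,\aleph_k)$ holds. So (A1)--(A4) cease to be
sufficient at the first regular cardinal above the $\aleph_n$.

\smallskip\noindent{\bf Theorem \ref{mahlo}} (two special cases){\bf :} Each of
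$\Rf(3,2,0)+\Snr(3,2,1)+\Snr(3,1,0)$ and $\Rf(3,2,1)+\Dnr(3,2,0)$ is
equiconsistent with the existence of a Mahlo cardinal.

\smallskip
Conditions (A1) and (A4) come from \cite{CS}. So does the plan of adding
non-reflecting objects and then threading them to obtain a master condition. The
forcing for $\Snr$ is that of \cite{CDS,CS}. The use of one supercompact
cardinal for each $\aleph_n$ is as in \cite{JS}, and the ordering on our towers
is modelled on Hechler's \cite{He}. Theorem \ref{beyond} adapts an idea which
Cummings, Foreman and Magidor \cite{CFM} used for squares, and Theorem
\ref{mahlo} uses the method of Harrington and Shelah \cite{HS}. We do not claim
that the hypothesis of Theorem \ref{main} is optimal, and we do not lower the
hypothesis used in \cite{CS} for the pattern involving $\Rf(3,1,0)$.

\section{Preliminaries}

A poset is \emph{$\mu$-closed} iff decreasing sequences of length less than
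$\mu$ have lower bounds. It is \emph{$(\rho+1)$-strategically closed} iff player
II, moving at the even stages (limits included), has a strategy for keeping a
decreasing sequence going up to and including stage $\rho$. Such a poset adds no
$\rho$-sequences of ordinals, and the property is preserved by full support
iterations. A function on an ordinal is \emph{normal} iff it is strictly
increasing and continuous.

We need the following standard facts. See \cite{Cu}, and \cite[\S2]{CS} for the
second.

\begin{fact}\label{std}
Let $\mu$ be regular and uncountable.
\begin{enumerate}
\item $\mu$-closed forcing preserves stationary subsets of ordinals of
cofinality $\mu$, and $\mu$-c.c.\ forcing preserves stationary subsets of $\mu$.
\item Under GCH, $\omega_{k+1}$-closed forcing preserves stationary subsets of
$S^n_k$ for $k<n<\omega$.
\item If $\FZ$ is $\mu$-closed and $|\FZ|\le\theta=\theta^{<\mu}$, where
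$\theta\ge\mu$, then $\FZ\times\Coll(\mu,\theta)$ is forcing equivalent to
$\Coll(\mu,\theta)$.
\end{enumerate}
\end{fact}

A chain records the cofinalities through which a set reflects in succession.

\begin{definition}
Let $s$ be a set of ordinals. Put
$\Tr_{\{k\}}(s)=\{\delta\in s:\cf(\delta)=\aleph_k\}$, and for $l>\max\sigma$ put
\[
\Tr_{\sigma\cup\{l\}}(s)=\{\delta:\cf(\delta)=\aleph_l\text{ and }
\Tr_\sigma(s)\text{ reflects at }\delta\}.
\]
\end{definition}

\begin{lemma}\label{trace}
Let $\sigma$ be a chain and $\beta$ a limit ordinal.
\begin{enumerate}
\item $\Tr_\sigma(s\cup s')=\Tr_\sigma(s)\cup\Tr_\sigma(s')$. In particular
$\Tr_\sigma$ is monotone.
\item If $h$ is normal on $\beta+1$, then $h(\beta)\in\Tr_\sigma(s)$ iff
$\beta\in\Tr_\sigma(h^{-1}[s])$.
\item For any $\beta'<\beta$, whether $\beta\in\Tr_\sigma(s)$ depends only on
which limit ordinals of $(\beta',\beta]$ lie in $s$. If $|\sigma|>1$, it does
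not depend on whether $\beta\in s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $|\sigma|$. The non-stationary sets form an ideal which contains
the bounded sets and the set of successor ordinals. Normal functions preserve
the cofinalities of limit ordinals, and preserve stationarity in both
directions.
\end{proof}

\section{The main consistency result}\label{sec:main}

Fix an admissible pattern $(R,D,N)$. We first describe the forcing which takes
care of a single cardinal $\omega_n$, where $n\ge1$. It will be used in models of
\begin{enumerate}
\item[$(*)_n$] $2^{\aleph_i}=\aleph_{i+1}$ for $i<n$, and $\Snr$ holds at every
triple in $N$ whose maximum is less than $n$.
\end{enumerate}
Let $\fF_n$ be the finite set of $R$-closed families (the empty one included)
all of whose members have maximum $n$. Call an ordinal \emph{suitable} iff it is
a successor or has cofinality at least $\omega_n$.

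\begin{definition}
Let $\lambda$ be suitable. A condition $p\in\FP_n(\lambda)$ consists of the
following.
\begin{enumerate}
\item[(P1)] A \emph{height} $\gamma^p<\omega_n$ and a \emph{support}
$a^p\subseteq\lambda$. The support is closed, contains $0$, has a greatest
element and has size less than $\aleph_n$.
\item[(P2)] A \emph{label} $\chi^p(\delta)$ for each limit $\delta\le\gamma^p$.
If $\cf(\delta)=\aleph_k$, then either $\chi^p(\delta)=n$, or
$k<\chi^p(\delta)<n$ and $\{k,\chi^p(\delta),n\}\notin D$.
\item[(P3)] For each $k<l<n$ with $\{k,l,n\}\in N$, a function
$f^p_{k,l}:S^n_k\cap(\gamma^p+1)\to\omega_l$ which is strictly increasing on a
club in each $\delta\le\gamma^p$ of cofinality $\aleph_l$.
\item[(P4)] For $\cC\in\fF_n$ and $\xi\in a^p$, a set $s^p_{\cC,\xi}$ of limit
ordinals $\le\gamma^p$ such that for all $\delta$ and $\sigma$
\[
\delta\in\Tr_\sigma(s^p_{\cC,\xi})\ \Longrightarrow\
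\sigma\cup\{\chi^p(\delta),n\}\in\cC .
\]
\end{enumerate}
We put $q\le p$ iff $\gamma^q\ge\gamma^p$, $a^q\supseteq a^p$, the labels,
functions and sets of $p$ are the restrictions to $\gamma^p+1$ of the
corresponding ones of $q$, and
\[
s^q_{\cC,\eta}\setminus(\gamma^p+1)\subseteq s^q_{\cC,\xi}
\quad\text{for all $\cC$ and all $\eta<\xi$ in $a^p$.}
\]
\end{definition}

A generic filter gives a labelling $\chi$, functions $F_{k,l}$ and sets
$A_{\cC,\xi}$. The functions will witness $\Snr$, the sets will witness $\Dnr$
and the failures of $\Rf$, and the labels will mark sets which witness the
failures of $\Dnr$. Notice that $A_{\cC,\eta}\setminus A_{\cC,\xi}$ is bounded
for $\eta<\xi$. By (P4) and deletion, for $\delta<\omega_n$ we have
\begin{equation}\label{legal}
\delta\in\Tr_\sigma(A_{\cC,\xi})\ \Longrightarrow\ \sigma\cup\{n\}\in\cC .
\end{equation}

We can always raise the height of a condition by one, or add a coordinate
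carrying empty sets. Now let $X$ be a directed set of fewer than $\aleph_n$
conditions, and let $\gamma$ be the supremum of their heights. Take the union of
$X$ in each component, and close up the support, giving empty sets to the new
coordinates. If $\gamma$ is attained, this is a lower bound for $X$. If not, we
must also \emph{cap} the union by specifying the data at $\gamma$. Suppose that
for each $\cC$ we put $\gamma$ in the sets at all the old coordinates or at none
of them. Then the result is a lower bound as soon as (P2)--(P4) hold at
$\delta=\gamma$.

\begin{definition}
An \emph{$n$-template} is a condition $t\in\FP_n(1)$ of height $\rho=\omega_k$
for some $k<n$. A generic filter \emph{copies $t$ at $\alpha$ in coordinate
$\xi$} iff there is a normal $h$ on $\rho+1$ with $h(\rho)=\alpha$, such that for
all limit $i\le\rho$ and all relevant indices
\[
\chi(h(i))=\chi^t(i),\qquad F_{k',l}(h(i))=f^t_{k',l}(i),\qquad
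h(i)\in A_{\cC,\xi}\iff i\in s^t_{\cC,0}.
\]
\end{definition}

For each $k<n$ there is a \emph{blank} template of height $\omega_k$, in which
all sets are empty and all labels are $n$. For $f_{k',l}$ we take the zero
function if $l>k$ and the identity if $l=k$. If $l<k$ we take a witness to
$\Snr(k,l,k')$, which exists by (A4) and $(*)_n$.

\begin{lemma}\label{copy}
$\FP_n(\lambda)$ is $(\omega_{n-1}+1)$-strategically closed and
$\aleph_{n+1}$-c.c. For each template $t$ and each $\xi<\lambda$, it forces that
$t$ is copied in coordinate $\xi$ at stationarily many $\alpha<\omega_n$.
\end{lemma}

\begin{proof}
A template $t$ of height $\rho$ gives II a strategy in the game of length
$\rho+1$. At successor stages II raises the height by one. At a limit stage $i$,
II caps the play with the data which $t$ has at $i$, using $s^t_{\cC,0}$ for all
the old coordinates. Let $h(i)$ be the height at stage $2i$, so that $h$ is
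normal. For an old coordinate $\xi$, the sets $h^{-1}[s_{\cC,\xi}]$ and
$s^t_{\cC,0}$ agree on the limit ordinals in some interval $(i',i]$. So (P4)
holds at $h(i)$ by Lemma \ref{trace}. Clauses (P2) and (P3) transfer from $t$
along $h$.

The blank template of height $\omega_{n-1}$ now gives strategic closure. It
follows by induction on $\gamma<\omega_n$ that the conditions of height at least
$\gamma$ are dense. Given a name $\dot C$ for a club, let I begin below any given
condition by putting $\xi$ in the support. At each move let I force into $\dot C$
an ordinal above the current height, and then raise the height past it. The last
condition forces that $h(\rho)\in\dot C$ and that $t$ is copied at $h(\rho)$.

Two conditions with the same height, labels and functions are compatible if they
agree at their common coordinates. The chain condition follows by the
$\Delta$-system lemma.
\end{proof}

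For suitable $\zeta<\lambda$, let $p\rest\zeta$ be the result of discarding the
coordinates $\ge\zeta$. Suitability ensures that $a^p\cap\zeta$ has a greatest
element.

\begin{lemma}\label{quot}
The map $p\mapsto p\rest\zeta$ is a projection onto $\FP_n(\zeta)$. If $H_0$ is
$\FP_n(\zeta)$-generic, then the quotient $\{p:p\rest\zeta\in H_0\}$ is
$\aleph_{n+1}$-c.c.\ in every extension of $V[H_0]$ with the same
${<}\omega_n$-sequences of ordinals.
\end{lemma}

\begin{proof}
Suppose that $p$ and $q$ have the same height $\gamma$ and agree at their common
coordinates, and that $r\in\FP_n(\zeta)$ extends $p\rest\zeta$ and $q\rest\zeta$.
Let $\eta=\max(a^p\cap\zeta)$ and $\eta'=\max(a^q\cap\zeta)$. Add to $r$ each
coordinate $\xi\in(a^p\cup a^q)\setminus\zeta$, continuing its old $\cC$-th set by
\[
(s^r_{\cC,\eta}\cup s^r_{\cC,\eta'})\setminus(\gamma+1).
\]
By Lemma \ref{trace} this is a condition. It extends $p$ and $q$, and its
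restriction to $\zeta$ is $r$. Taking $p=q$ gives the first assertion. Taking
$r\in H_0$ and using the $\Delta$-system lemma gives the second.
\end{proof}

We write $H\rest\zeta$ for $H\cap\FP_n(\zeta)$. The next lemma is our source of
dense non-reflection.

\begin{lemma}\label{dense}
Let $H$ be $\FP_n(\lambda)$-generic and $\eta+1<\lambda$. Let $W$ be a generic
extension of $V[H\rest(\eta+1)]$ with the same ${<}\omega_n$-sequences of
ordinals, over which $H$ is generic for the quotient. In $W$ let
$T\subseteq S^n_k$ be stationary, with $\chi$ constantly $l$ on $T$ (possibly
$l=n$). If $\{k,l,n\}\in\cC\in\fF_n$, then $T\cap A_{\cC,\eta+1}$ is stationary
in $W[H]$.
\end{lemma}

\begin{proof}
Work in $W$ with the quotient. Let $p_0$ force that $\dot C$ is club, where
$\eta,\eta+1\in a^{p_0}$. We build a decreasing sequence
$\langle p_i:i<\omega_n\rangle$, writing $\delta_i=\sup_{i'<i}\gamma^{p_{i'}}$.
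Choose $p_{i+1}$ to force some ordinal between $\gamma^{p_i}$ and
$\gamma^{p_{i+1}}$ into $\dot C$.

Let $i$ be a limit. The sequence so far is in $V$, so by distributivity and
genericity some $r\in H\rest(\eta+1)$ extends every $p_{i'}\rest(\eta+1)$. Form
$p_i$ by adding to $r$, for each $\xi>\eta$ in the earlier supports and each
$\cC'\in\fF_n$, the set
\[
s_{\cC',\xi}=\bigcup_{i'<i}s^{p_{i'}}_{\cC',\xi}\ \cup\
(s^r_{\cC',\eta}\setminus\delta_i),
\]
and closing up the support with empty sets. The displayed set agrees with
$A_{\cC',\eta}$ on $[\delta_i,\gamma^r]$, and at $\delta_{i'}$ for all large
limit $i'<i$. So (P4) holds by Lemma \ref{trace}. As $\eta$ is in all the earlier
supports, $p_i$ is a lower bound.

Now take a limit $i$ with $\delta_i\in T$, and alter $p_i$ by putting $\delta_i$
into $s_{\cC,\xi}$ for every $\xi>\eta$ in its support. The only new instance of
(P4) is $\{k,l,n\}\in\cC$. The altered condition extends $p_{i'}$ for $i'<i$, and
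forces $\delta_i\in\dot C\cap A_{\cC,\eta+1}$.
\end{proof}

To obtain reflection at cofinality $\aleph_m$ we will add a club of order type
$\omega_m$ in $\omega_n$. Along this club the generic objects on $\omega_n$ will
be controlled by those on $\omega_m$.

Fix $1\le m<n$ and let $\mu=\omega_m$. Suppose that $V$ contains a filter which
is generic for some $\FP_m(\lambda')$ over an inner model of $(*)_m$ with the
same ${<}\mu$-sequences of ordinals. Write $B_\cD$ (for $\cD\in\fF_m$) for its
sets at coordinate $0$, and $\Phi_{k,l}$ for its functions. Let $\Phi_{k,m}$ be
the identity on $S^m_k$. By (A4), $\Phi_{k,l}$ is defined whenever
$\{k,l,n\}\in N$ and $k<l\le m$. For $\cC\in\fF_n$ let
\[
\cC|m=\{\tau:|\tau|\ge2,\ \max\tau=m,\ \tau\cup\{n\}\in\cC\}.
\]
A deletion or insertion in $\tau$ is also one in $\tau\cup\{n\}$, so
$\cC|m\in\fF_m$.

\begin{lemma}\label{cap}
Let $X\subseteq\FP_n(\lambda)$ be directed and of size less than $\aleph_n$.
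Suppose that the supremum $\gamma$ of its heights is not attained, and let
$f_{k,l}$ and $s_{\cC,\xi}$ be the unions of its components. Let $\beta\le\mu$ and
let $e:\beta\to\gamma$ be normal and cofinal. Assume that
\begin{enumerate}
\item[(i)] $f_{k,l}(e(\alpha))=\Phi_{k,l}(\alpha)$ whenever $\{k,l,n\}\in N$,
$k<l\le m$ and $\alpha\in\beta\cap S^m_k$;
\item[(ii)] for each $\cC$ and $\xi$, for all sufficiently large limit
$\alpha<\beta$, if $e(\alpha)\in s_{\cC,\xi}$ then $\alpha\in B_{\cC|m}$.
\end{enumerate}
Then $X$ has a lower bound of height $\gamma$, none of whose sets contains
$\gamma$. If $\beta<\mu$, we can arrange that (i) also holds at $\alpha=\beta$ on
setting $e(\beta)=\gamma$.
\end{lemma}

\begin{proof}
Cap the union by giving $\gamma$ the label $n$ and putting it in no set. Give the
functions the values at $\gamma$ which the last sentence asks for, and the value
$0$ where nothing is asked. If $\cf(\gamma)=\aleph_l$ and $\{k,l,n\}\in N$ with
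$k<l$, then $l\le m$ and $\Phi_{k,l}$ is strictly increasing on a club in
$\beta$. So (P3) follows from (i).

Suppose that $\gamma\in\Tr_\sigma(s_{\cC,\xi})$. Then $|\sigma|>1$, and
$\beta\in\Tr_\sigma(B_{\cC|m})$ by (ii) and Lemma \ref{trace}. We apply
(\ref{legal}) at $\omega_m$. If $\beta<\mu$, it gives
$\sigma\cup\{m\}\in\cC|m$, and deleting $m$ we get $\sigma\cup\{n\}\in\cC$. If
$\beta=\mu$, then $\max\sigma=m$ and $\Tr_{\sigma\setminus\{m\}}(B_{\cC|m})$ is
nonempty. So $\sigma\in\cC|m$, and again $\sigma\cup\{n\}\in\cC$. This proves
(P4).
\end{proof}

\begin{definition}
Let $H$ be $\FP_n(\lambda)$-generic. In $V[H]$, a condition in $\FU=\FU(H)$ is a
pair $(e,b)$ such that
\begin{enumerate}
\item $e:\beta+1\to\omega_n$ is normal, for some $\beta<\mu$;
\item $b\subseteq\lambda$ and $|b|<\aleph_n$;
\item $F_{k,l}(e(\alpha))=\Phi_{k,l}(\alpha)$ whenever $\{k,l,n\}\in N$,
$k<l\le m$ and $\alpha\in\dom(e)\cap S^m_k$.
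\end{enumerate}
We put $(e',b')\le(e,b)$ iff $e'\supseteq e$, $b'\supseteq b$, and for all limit
$\alpha\in\dom(e')\setminus\dom(e)$, all $\xi\in b$ and all $\cC$,
\[
e'(\alpha)\in A_{\cC,\xi}\ \Longrightarrow\ \alpha\in B_{\cC|m}.
\]
\end{definition}

We may freely enlarge $b$, or append one more value to $e$. In particular,
conditions with the same first component are compatible.

\begin{lemma}\label{closed}
$\FP_n(\lambda)*\dot\FU$ has a dense $\mu$-closed subset.
\end{lemma}

\begin{proof}
Consider the conditions $(r,(e,b))$ with $(e,b)\in V$, $\max\ran(e)=\gamma^r$ and
$b=a^r$. They are dense, by Lemma \ref{copy} and the preceding remark. Take a
decreasing sequence of them of length less than $\mu$. If the heights are
eventually constant, so are the functions $e$, and we take unions and close up
the support. Otherwise the union $e$ of the functions satisfies the hypotheses of
Lemma \ref{cap} with some $\beta<\mu$; clause (ii) holds because $b=a^r$
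throughout. If $r$ is the lower bound given by that lemma, then
$(r,(e\cup\{(\beta,\gamma)\},a^r))$ is as required.
\end{proof}

The union of the functions in a $\FU$-generic filter is normal and cofinal in
$\omega_n^V$. By Lemma \ref{closed} its domain must be $\mu$. So for each
$\beta<\mu$ the conditions with $\beta\in\dom(e)$ are dense.

\begin{definition}
Let $k<m$. A set $T\subseteq S^n_k$ is \emph{$(m,\eta)$-free} iff
$\sigma\cup\{m,n\}\in\cC$ whenever $T$ meets $\Tr_\sigma(A_{\cC,\eta})$.
\end{definition}

If $\{k,m,n\}\in R$, then every subset of $S^n_k$ is $(m,\eta)$-free, by
(\ref{legal}) and insertion. The following lemma is the heart of the proof.

\begin{lemma}\label{pres}
Let $H$ be $\FP_n(\eta+1)$-generic and $\kappa=\omega_n^V$. Let $W$ be a generic
extension of $V[H]$ with the same ${<}\mu$-sequences of ordinals. Assume that in
$W$ the cardinal $\kappa$ is regular, and that the generic on $\mu$ still copies
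every $m$-template stationarily often in coordinate $0$. Let $k<m$ with
$\{k,m,n\}\notin N$. Then forcing with $\FU(H)$ over $W$ preserves the
stationarity of every $(m,\eta)$-free stationary set
$T\subseteq T^\kappa_{\aleph_k}$.
\end{lemma}

\begin{proof}
Work in $W$, and write $\rho=\omega_k$ and $A_\cC=A_{\cC,\eta}$. Let $u_0$ force
that $\dot C$ is club in $\kappa$. We have $\nu^{<\rho}<\kappa$ for $\nu<\kappa$.
So for large $\theta$ there is $M\prec H_\theta$, containing all relevant objects
and closed under ${<}\rho$-sequences, with $\mu<M\cap\kappa=\delta\in T$.

Choose a normal $d$ on $\rho+1$ with $d(\rho)=\delta$. If $k>0$, choose it so
that $d[\rho]$ avoids each of the finitely many sets $\Tr_\sigma(A_\cC)$ with
$\max\sigma<k$ which do not reflect at $\delta$. Then for limit $i\le\rho$
\begin{equation}\label{fits}
d(i)\in\Tr_\sigma(A_\cC)\ \Longrightarrow\ \sigma\cup\{m\}\in\cC|m .
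\end{equation}
For $i=\rho$ this is freeness. For $i<\rho$ we have
$\delta\in\Tr_{\sigma\cup\{k\}}(A_\cC)$, so $\sigma\cup\{k,m,n\}\in\cC$ by
freeness, and we delete $k$.

Define an $m$-template $t$ of height $\rho$ as follows. All labels are $m$. The
set $s^t_{\cD,0}$ consists of the limit $i\le\rho$ such that $d(i)\in A_\cC$ for
some $\cC$ with $\cC|m=\cD$. If $\{k',l,n\}\in N$ and $k'<l<m$, then
$f^t_{k',l}=F_{k',l}\circ d$ on the points of cofinality $\aleph_{k'}$. The other
functions are taken from a blank template. Clause (P4) holds by (\ref{fits}) and
Lemma \ref{trace}.

Since $\nu^{<\rho}<\mu$ for $\nu<\mu$, we can build a continuous chain
$\langle Y_i:i<\mu\rangle$ of elementary submodels of $M$ of size less than
$\mu$, with $i\subseteq Y_i$ and ${}^{<\rho}Y_i\subseteq Y_{i+1}$. We put the
relevant objects and all points of $d[\rho]$ in $Y_0$. Choose $\alpha$ such that
$Y_\alpha\cap\mu=\alpha$ and $t$ is copied at $\alpha$, say by $h$. Then
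$\cf(\alpha)=\rho$, so $Y=Y_\alpha$ is closed under ${<}\rho$-sequences. Also
$\sup(Y\cap\kappa)=\delta$.

We construct decreasing conditions $u_\nu=(e_\nu,b_\nu)$ and a normal sequence of
ordinals $i_\nu$, for $\nu\le\rho$. We start with $i_0=0$, and for $\nu<\rho$ we
keep $u_\nu\in Y$ and $i_\nu<\rho$. Given $u_\nu$, choose $i_{\nu+1}>i_\nu$ with
$\dom(e_\nu)\subseteq h(i_{\nu+1})$ and $\ran(e_\nu)\subseteq d(i_{\nu+1})$. Then
choose $u_{\nu+1}\le u_\nu$ in $Y$ such that
\begin{enumerate}
\item $h(i_{\nu+1})\in\dom(e_{\nu+1})$;
\item $u_{\nu+1}$ forces some ordinal in $(d(i_{\nu+1}),\delta)$ into $\dot C$;
\item $\max\ran(e_{\nu+1})$ is above $d(i_{\nu+1})$ and above the bounded set
$\bigcup\{A_{\cC,\xi}\setminus A_\cC:\cC\in\fF_n,\ \xi\in b_\nu\}$.
\end{enumerate}

Let $\nu\le\rho$ be a limit and write $i=i_\nu$. The union of the earlier
functions has domain $h(i)$ and is cofinal in $d(i)$. Extend it by
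$e_\nu(h(i))=d(i)$, and let $b_\nu$ be the union of the earlier sets. These
objects are in $V$, and they are in $Y$ if $\nu<\rho$.

To see that $u_\nu$ is a condition, suppose that $\cf(i)=\aleph_{k'}$,
$k'<l\le m$ and $\{k',l,n\}\in N$. As $k'\le k$ and $\{k,m,n\}\notin N$, (A4)
shows that $l<m$. Hence
\[
\Phi_{k',l}(h(i))=f^t_{k',l}(i)=F_{k',l}(d(i)).
\]
To see that it is a lower bound, suppose that $\xi\in b_\nu$ and
$d(i)\in A_{\cC,\xi}$. By the third requirement $d(i)\in A_\cC$. So
$i\in s^t_{\cC|m,0}$, and therefore $h(i)\in B_{\cC|m}$.

The condition $u_\rho$ forces $\delta\in\dot C\cap T$.
\end{proof}

\begin{theorem}\label{main}
Let $\kappa_2<\kappa_3<\cdots$ be supercompact and let $(R,D,N)$ be admissible.
Then $(R,D,N)$ is the pattern of a generic extension in which
$\kappa_n=\aleph_n$ for $n\ge2$ and GCH holds below $\aleph_\omega$.
\end{theorem}

\begin{proof}
After a small forcing we may assume CH. Let $\kappa_1=\omega_1$ and $V_1=V$.
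Iterate with full support, passing from $V_n$ to $V_{n+1}=V_n[H_n\times g_n]$ by
\[
\FP_n(\kappa_{n+1})\times\Coll(\kappa_n,{<}\kappa_{n+1}).
\]
Inductively, $V_n$ satisfies $(*)_n$ and $\kappa_n=\omega_n$. Indeed the $n$-th
step is $(\omega_{n-1}+1)$-strategically closed, is $\kappa_{n+1}$-c.c., has size
$\kappa_{n+1}$, and adds witnesses to $\Snr$ at the triples of $N$ with maximum
$n$. By strategic closure the final model has the same subsets of $\omega_n$ as
$V_{n+1}$. So we may compute the part of its pattern with maximum $n$ in
$V_{n+1}$.

Fix $k<m<n$, and let $\chi$ and $A_{\cC,\xi}$ come from $H_n$. By the chain
condition, each subset of $\omega_n$ in $V_{n+1}$ lies in one of the models
\[
W_\eta=V_n[H_n\rest(\eta+1)][g_n]\qquad(\eta<\kappa_{n+1}).
\]

\begin{lemma}\label{reflect}
If $\{k,m,n\}\notin N$, then in $W_\eta$ every $(m,\eta)$-free stationary set
$T\subseteq S^n_k$ reflects at a point of $S^n_m$.
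\end{lemma}

\begin{proof}[Proof of Lemma \ref{reflect}]
Let $\mu=\kappa_m$, $\kappa=\kappa_{m+1}$ and $\theta=\kappa_{n+2}$. The cardinal
$\kappa$ is supercompact in $V_m$. Fix there $j:V_m\to M$ with critical point
$\kappa$, $j(\kappa)>\theta$ and ${}^\theta M\subseteq M$. Let $H'_i=H_i$ for
$m<i<n$, and let $H'_n=H_n\rest(\eta+1)$. Let $\FU_i=\FU(H'_i)$, with $B_\cD$ and
$\Phi_{k',l}$ taken from $H_m$. Let $\FQ$ be the quotient of
$\FP_m(j(\kappa))^{V_m}$ by $H_m$. Force over $W_\eta$ with
\[
\FQ\times\FU_{m+1}\times\cdots\times\FU_n ,
\]
obtaining $H^*,u_{m+1},\dots,u_n$ and a model $W'$. Let $e_i:\mu\to\kappa_i$ be
the function added by $u_i$.

\smallskip\noindent\emph{Step 1: closure.}
By the product lemma, $K=\langle H'_i,u_i,g_i:m<i\le n\rangle$ is generic over
$V_{m+1}$ for an iteration whose $i$-th step adds $(H'_i*u_i)\times g_i$. By
Lemma \ref{closed} this step has a dense subset which is $\mu$-closed in $V_i$.
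That subset stays $\mu$-closed when the earlier $u_{i'}$ are added, since
inductively they add no ${<}\mu$-sequences. So $K$ amounts to a generic for a
$\mu$-closed poset $\FZ\in V_{m+1}$ of size less than $\theta$.

The filters $K$ and $H^*$ are mutually generic over $V_{m+1}$. Also $H^*$ is
$\FP_m(j(\kappa))$-generic over $V_m$, so it adds no ${<}\mu$-sequences. Thus
$W'=V_m[H^*][g_m][K]$ is a $\mu$-closed extension of $V_m[H^*]$, and it has the
same ${<}\mu$-sequences as $V_m$. By Lemma \ref{copy} applied to $H^*$, and Fact
\ref{std}, every $m$-template is copied stationarily often in coordinate $0$ in
$W'$.

\smallskip\noindent\emph{Step 2: $T$ is stationary in $W'$.}
In $W_\eta$ the poset $\FQ$ is $\kappa$-c.c., by Lemma \ref{quot}. For $i<n$ the
poset $\FU_i$ is a union of $\kappa_i$ sets of pairwise compatible conditions. So
$\FQ\times\prod_{m<i<n}\FU_i$ is $\kappa_n$-c.c. In the corresponding extension
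$W$ of $W_\eta$, the cardinal $\kappa_n$ is regular and $T$ is stationary. As
$W\subseteq W'$, Step 1 supplies the other hypotheses of Lemma \ref{pres}. Hence
$T$ is stationary in $W[u_n]=W'$.

\smallskip\noindent\emph{Step 3: lifting $j$ to $V_{m+1}$.}
Let $g'$ be $\Coll(\mu,[\kappa,j(\kappa)))$-generic over $W'$. Since
$\cf(\kappa_n)=\mu$ in $W'$, the set $T$ stays stationary. By the closure of $M$,
both $\FZ$ and a $\FZ$-name for $T$ are in $M[H_m][g_m]$. Applying Fact
\ref{std}(3) in $M[H^*][g_m]$, we may write
\[
M_{m+1}:=M[H^*][g_m][K][g']=M[H^*][g^*],
\]
where $g^*\supseteq g_m$ is $\Coll(\mu,{<}j(\kappa))$-generic over $M[H^*]$. As
$j$ fixes the conditions in $H_m\times g_m$, it lifts to
$j:V_{m+1}\to M_{m+1}$. It fixes the sets $B_\cD$ and the functions
$\Phi_{k',l}$.

\smallskip\noindent\emph{Step 4: master conditions.}
Let $m<i\le n$. Suppose that we have $j:V_i\to M_i$, where $M_i$ extends
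$M_{m+1}$ and has no new $\mu$-sequences of ordinals. The model $M_i$ contains
$j\rest H_\theta^{V_m}$, the filters $H_m,g_m,K$, and the images of the generics
lifted so far. So it contains $X=j[H'_i]$ and $j[g_i]$. These sets are directed
and have size less than $j(\kappa)$. In particular $\bigcup j[g_i]$ is a
condition.

We apply Lemma \ref{cap} in $M_i$ to $X$ and $e=j\circ e_i$. For $\beta<\mu$ we
have $e_i\rest\beta\in V_m$ and $j(e_i\rest\beta)=e\rest\beta$. So $e$ is normal,
and it is cofinal in $\sup j[\kappa_i]$, which is the supremum of the heights in
$X$. Hypothesis (i) holds by elementarity.

For (ii), let $\xi\in j(a^r)$ where $r\in H'_i$. Choose $(e^0,b)\in u_i$ with
$a^r\subseteq b$. Suppose that $\alpha<\mu$ is a limit ordinal outside
$\dom(e^0)\cup B_{\cC|m}$. For every $r'\le r$ in $H'_i$ we have
\[
\forall\xi'\in a^r\quad e_i(\alpha)\notin s^{r'}_{\cC,\xi'} .
\]
Applying $j$ gives $e(\alpha)\notin s^{j(r')}_{\cC,\xi}$, which proves (ii).

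So $X$ has a lower bound. Forcing over $M_i$ below it and $\bigcup j[g_i]$, we
lift $j$ to $j:V_i[H'_i\times g_i]\to M_{i+1}$. This forcing adds no
$\mu$-sequences.

\smallskip
In the end we have $j:W_\eta\to M_{n+1}$. The set $e_n^{-1}[T]$ is stationary in
$\mu$ in $M_{m+1}$, and hence in $M_{n+1}$. The normal function $j\circ e_n$ maps
it into $j(T)$. So $j(T)$ reflects at $\sup j[\kappa_n]$, a point below
$j(\kappa_n)$ of cofinality $\mu$. The lemma follows by elementarity.
\end{proof}

The reflection given by Lemma \ref{reflect} persists to $V_{n+1}$, which has no
new bounded subsets of $\omega_n$. We can now read off the pattern at
$\tau=\{k,m,n\}$.

\smallskip\noindent$\tau\in R$: Here $\tau\notin N$ by (A1), and every subset of
$S^n_k$ is $(m,\eta)$-free for every $\eta$. So $\Rf(n,m,k)$ holds.

\smallskip\noindent$\tau\notin R$: Let $\cC=\cl_R(\{k,n\})$, so that
$\tau\notin\cC$ by (A2). The set $T=\{\delta\in S^n_k:\chi(\delta)=n\}$ is
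stationary, by Lemma \ref{copy} for a blank template. By Lemma \ref{dense},
$T\cap A_{\cC,1}$ is stationary. By (\ref{legal}) with $\sigma=\{k,m\}$, it
reflects at no point of $S^n_m$. So $\Rf(n,m,k)$ fails.

\smallskip\noindent$\tau\in D$: Let $T\subseteq S^n_k$ be stationary. Shrink $T$
so that $\chi$ has a constant value $l$ on it, and let $\cC=\cl_R(\{k,l,n\})$.
Then $\tau\notin\cC$: this follows from (A1) and (A2) if $l=n$, and from (P2) and
(A3) if $l<n$. Choose $\eta$ with $T\in W_\eta$. As in the previous case,
$T\cap A_{\cC,\eta+1}$ is stationary and reflects at no point of $S^n_m$. So
$\Dnr(n,m,k)$ holds.

\smallskip\noindent$\tau\notin D$: Take a blank template of height $\omega_k$ and
change its top label to $m$. The result is a template, so
$\{\delta\in S^n_k:\chi(\delta)=m\}$ is stationary. By (P4) this set is
$(m,\eta)$-free for every $\eta$, and $\tau\notin N$ by (A1). So all its
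stationary subsets reflect in $S^n_m$, and $\Dnr(n,m,k)$ fails.

\smallskip\noindent$\tau\in N$: The function $F_{k,m}$ witnesses $\Snr(n,m,k)$.

\smallskip\noindent$\tau\notin N$: Let $F:S^n_k\to\omega_m$, say $F\in W_\eta$.
The points where a blank template of height $\omega_k$ is copied in coordinate
$\eta$ form a stationary set. By Lemma \ref{trace} this set meets no
$\Tr_\sigma(A_{\cC,\eta})$, so it is $(m,\eta)$-free. In $W_\eta$ take a
stationary subset on which $F$ is constant. It reflects in $S^n_m$, so $F$ does
not witness $\Snr(n,m,k)$.
\end{proof}

\section{Some ZFC results}

We first show that every clause in the definition of admissibility is necessary.

\begin{theorem}\label{sound}
The pattern $(R,D,N)$ of the universe is admissible.
\end{theorem}

\begin{proof}
Clearly $D\cap R=\emptyset$. In \cite[\S\S1 and 4]{CS} it is shown that $\Snr$
implies $\Dnr$, and that $\Snr(n,m,k)$ implies $\Snr(n,m,k')$ for $k<k'<m$. A
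witness to $\Snr(n,m,k')$ restricts to a witness to $\Snr(n',m,k')$ for
$m<n'\le n$. This gives (A1) and (A4).

Write $t_c(X)$ for the set of points of cofinality $\aleph_c$ at which $X$
reflects. If $b<c$, then
\[
t_c(t_b(X))\subseteq t_c(X),
\]
because a club with a limit point in $t_b(X)$ meets $X$. If $a<b<c$,
$\{a,b,c\}\in R$ and $X$ consists of points of cofinality $\aleph_a$, then also
\[
t_c(X)\subseteq t_c(t_b(X)).
\]
To see this, let $\delta\in t_c(X)$, let $C$ be club in $\delta$, and let
$h:\omega_c\to C$ be normal and cofinal. The set $h^{-1}[X]\cap S^c_a$ is
stationary, so it reflects at some $\beta\in S^c_b$. Then
$h(\beta)\in C\cap t_b(X)$.

Since the operations $t_c$ are monotone, it follows that for $S\subseteq S^n_k$
the family
\[
\cC(S)=\{\tau:\omega_n\in\Tr_\tau(S)\}
\]
is $R$-closed. If $\{k,m,n\}\in\cC(S)$, then $S$ reflects in $S^n_m$. If $S$ is
stationary, then $\{k,n\}\in\cC(S)$, and (A2) follows.

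For (A3), let $S$ witness the failure of $\Dnr(n,l,k)$, and let $T\subseteq S$ be
stationary. For every club $C$ the set $T\cap C$ reflects in $S^n_l$, necessarily
at a point of $C$. So $\{k,l,n\}\in\cC(T)$. Hence $S$ witnesses the failure of
$\Dnr$ at every triple in $\cl_R(\{k,l,n\})$.
\end{proof}

If $R$ satisfies (A2), then $(R,[\omega]^3\setminus R,\emptyset)$ is admissible.
So (A2) alone describes the possible behaviour of $\Rf$, and all failures of
reflection can be made dense at once. The implications (\ref{old}) are the
simplest instances of (A2). A less obvious instance is
\[
\Rf(5,3,0)+\Rf(3,1,0)+\Rf(5,4,3)+\Rf(4,2,1)\Longrightarrow\Rf(5,2,0),
\]
given by the chains $05,\ 035,\ 0135,\ 01345,\ 0145,\ 01245,\ 025$. It is the
first of an infinite series.

\begin{theorem}\label{nobasis}
For each $r\ge1$ there are a set $I\subseteq\omega$ of size $2r+4$ and a set
$R\subseteq[I]^3$ such that $R$ violates (A2), while $R\cap[J]^3$ satisfies (A2)
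for every proper subset $J$ of $I$. Thus $R$ cannot be the set of triples from $I$
at which $\Rf$ holds, although each proper restriction is realised by Theorem
\ref{main}.
\end{theorem}

\begin{proof}
Let $I$ consist of $k<a_0<\dots<a_r<c<b_0<\dots<b_{r-1}<n$. Let $R$ consist of
\begin{enumerate}
\item $\{k,x,n\}$ for $x\in I\setminus\{k,a_r,n\}$;
\item $\{x,y,n\}$ for $x,y\in I$ with $c\le x<y<n$;
\item $\{k,a_0,c\}$, and $\{a_i,a_{i+1},b_i\}$ for $i<r$.
\end{enumerate}
From $\{k,n\}$ we reach $\{k,a_0,b_0,n\}$ by inserting $c,a_0,b_0$ and deleting
$c$. In $\{k,a_i,b_i,n\}$ we can insert $a_{i+1}$, insert $b_{i+1}$ if $i+1<r$,
and delete $a_i$ and $b_i$. So $\{k,a_r,n\}\in\cl_R(\{k,n\})\setminus R$.

The only other pairs which admit an insertion have the form $\{k,c\}$,
$\{a_i,b_i\}$, or $\{x,n\}$ with $x\ge c$. All triples in their closures are in
$R$. So it suffices to show that every derivation of $\{k,a_r,n\}$ from $\{k,n\}$
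uses all of $I$.

We may assume that the derivation never returns to $\{k,n\}$, so that a triple of
the first kind is used only in the first step. No insertion is possible in
$\{k,a_i,n\}$, so the first step inserts some $x\ge c$. After that, $a_{i+1}$ can
be inserted only when $a_i$ and $b_i$ are present, and $a_0$ only when $c$ is
present. Hence every element of $I$ is used.
\end{proof}

One would like to extend Theorem \ref{main} to all regular cardinals. We show that
with the same conditions this is impossible.

Given a scale $\langle f_\alpha:\alpha<\aleph_{\omega+1}\rangle$, a point
$\delta$ of uncountable cofinality is \emph{good} iff there are $n_0$ and a
cofinal $X\subseteq\delta$ of order type $\cf(\delta)$ such that
$\langle f_\alpha(n):\alpha\in X\rangle$ is strictly increasing for all
$n\ge n_0$. In this case $g_\delta=\sup_{\alpha\in X}f_\alpha$ is an exact upper
bound for the scale below $\delta$. So, modulo finite sets, it does not depend on
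$X$. The following is due to Shelah \cite{Sh}; see also \cite{AM,SV}.

\begin{fact}
There are an infinite $A\subseteq\omega$, a scale of length $\aleph_{\omega+1}$
in $\prod_{n\in A}\omega_n$ modulo finite sets, and a club
$E\subseteq\aleph_{\omega+1}$ all of whose points of cofinality at least
$\aleph_4$ are good.
\end{fact}

\begin{theorem}\label{beyond}
Let $1\le k<m<\omega$ and $m\ge4$. If $\Snr(n,m,k)$ holds for all finite $n>m$,
then $\Dnr(\aleph_{\omega+1},\aleph_m,\aleph_k)$ holds.
\end{theorem}

\begin{proof}
We may assume $\min A>m$. Let $F_n$ witness $\Snr(n,m,k)$. For good $\alpha$ of
cofinality $\aleph_k$ put
\[
F(\alpha)=\limsup_{n\in A}F_n(g_\alpha(n))<\omega_m ,
\]
and put $F(\alpha)=0$ for other $\alpha$.

Let $\delta\in E$ have cofinality $\aleph_m$, with goodness witnessed by $n_0$ and
$\langle\alpha_i:i<\omega_m\rangle$. Put $\beta_i=\sup_{i'<i}\alpha_{i'}$ and
$h_n(i)=\sup_{i'<i}f_{\alpha_{i'}}(n)$. If $i\in S^m_k$, then $\beta_i$ is good
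and $g_{\beta_i}(n)=h_n(i)$ for large $n$. For $n\ge n_0$, the function $h_n$
enumerates a club in a point of $S^n_m$. So $F_n\circ h_n$ is strictly increasing
on a club relative to $S^m_k$, and $F_n(h_n(i))\ge i$ on a smaller one.
Intersecting countably many clubs, we get $F(\beta_i)\ge i$ for almost all
$i\in S^m_k$.

Thus no set of points of cofinality $\aleph_k$ on which $F$ is constant reflects
at $\delta$. Given a stationary set of such points, intersect it with $E$ and
shrink it so that $F$ is constant. The result reflects at no point of cofinality
$\aleph_m$.
\end{proof}

On the index set $\omega\cup\{\omega+1\}$, let $R=\{\{1,4,\omega+1\}\}$, let $D$
be its complement, and let $N=\{\{k,4,n\}:1\le k<4<n<\omega\}$. These sets satisfy
(A1)--(A4), but Theorem \ref{beyond} shows that they cannot be realised. We do not
know a complete list of constraints above $\aleph_\omega$.

\section{More consistency results}

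We now combine the lemmas of Section \ref{sec:main} with the club shooting
iteration of \cite{HS}. The two statements in the introduction follow from the
cases $m=2$, $k_0=k_1=0$ and $m=2$, $k_0=k_1=1$ of the next theorem.

\begin{theorem}\label{mahlo}
Let $k_0\le k_1<m<\omega$ and $n=m+1$. The conjunction of the following is
equiconsistent with the existence of a Mahlo cardinal.
\begin{enumerate}
\item $\Rf(n,m,k)$ for $k_0\le k\le k_1$.
\item $\Dnr(n,m,k)$ for $k<k_0$.
\item $\Snr(n,m,k)$ for $k_1<k<m$, and $\Snr(n,l,k)$ for all $k<l<m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first clause refutes $\square_{\omega_m}$, so by Jensen \cite{Je} it implies
that $\omega_n$ is Mahlo in $L$.

Conversely, let $\kappa$ be Mahlo in $L$ and let $\mu=\omega_m$. We use the
admissible pattern
\[
R=\{\{k,m,n\}:k_0\le k\le k_1\},\quad D=[\omega]^3\setminus R,\quad
N=\{\{k,m,n\}:k_1<k<m\}.
\]
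Let $V$ be a $\FP_m(1)$-generic extension of $L$; this provides the sets $B_\cD$.
Let $G$ be $\Coll(\mu,{<}\kappa)$-generic over $V$, and write $G_\alpha$ for its
part below $\alpha$. In what follows the sets $S^n_k$ are computed in $V[G]$.

In an extension of $V[G]$ with the same $\mu$-sequences, a \emph{killing
iteration} of length $\zeta$ consists of posets $\FQ_\xi$ ($\xi\le\zeta$) and nice
$\FQ_\xi$-names $\dot S_\xi$ ($\xi<\zeta$) with the following properties.
\begin{enumerate}
\item[(K1)] $\dot S_\xi$ names a subset of $S^n_k$ for some $k\in[k_0,k_1]$. It is
forced that each $\delta\in S^n_m$ has a club in $V[G]$ disjoint from $\dot S_\xi$.
\item[(K2)] A condition in $\FQ_\xi$ is a function $q$ on a subset of $\xi$ of size
at most $\mu$. Each $q(\xi')$ is a nonempty closed bounded subset of $\kappa$, and
$q\rest\xi'$ is a condition forcing $q(\xi')\cap\dot S_{\xi'}=\emptyset$. The order
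is coordinatewise end-extension.
\end{enumerate}

\begin{lemma}\label{distr}
In $V[G]$, let $\eta,\zeta<\kappa^+$, let $\FP=\FP_n(\eta+1)$, and let
$\dot\FQ_\zeta$ be a $\FP$-name for a killing iteration. Then
$\FP*\dot\FQ_\zeta$ adds no $\mu$-sequences of ordinals.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{distr}]
Fix a condition and $\mu$ many dense open sets. As $\kappa$ is Mahlo, we can find
in $V$ a model $M\prec H_\theta$ containing names for all these objects, such that
$\alpha=M\cap\kappa>\mu$ is inaccessible, $|M|=\alpha$ and
${}^{<\alpha}M\subseteq M$. Let $j:\bar M[G_\alpha]\to M[G]$ invert the transitive
collapse, and denote preimages by bars. In $V[G_\alpha]$ we have
$\alpha=\omega_n$, and $\bar M[G_\alpha]$ is closed under ${<}\alpha$-sequences.
So $\bar\FP$ is the poset $\FP_n(\bar\eta+1)$ of $V[G_\alpha]$.

We prove the following by induction on $\xi\le\bar\zeta$, with all forcing taken
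over $V[G_\alpha]$.
\begin{enumerate}
\item[(a)] $\bar\FP$ forces that $\bar\FQ_\xi$ has a dense $\alpha$-closed subset.
\item[(b)] Each condition in $\bar\FP*\bar\FQ_\xi$ belongs to a generic
$\bar H*\bar I\in V[G]$ such that $j[\bar H*\bar I]$ has a lower bound. Moreover,
for $k_0\le k\le k_1$, stationary subsets of $T^\alpha_{\aleph_k}$ in
$V[G_\alpha][\bar H][\bar I]$ remain stationary in $V[G]$.
\item[(c)] If $\xi<\bar\zeta$, then $\bar\FP*\bar\FQ_\xi$ forces that $\bar S_\xi$
is non-stationary in $\alpha$.
\end{enumerate}

For (a), use (c) to fix names $\dot C_{\xi'}$ for clubs disjoint from
$\bar S_{\xi'}$, for $\xi'<\xi$. Let $E_\xi$ be the set of $q\in\bar\FQ_\xi$ such
that $q\rest\xi'$ forces $\max q(\xi')\in\dot C_{\xi'}$ for all $\xi'\in\dom(q)$.
Given a decreasing sequence in $E_\xi$ of length less than $\alpha$, take the
closure of its union at each coordinate. The result is in $\bar M[G_\alpha]$. By
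induction on the coordinates it is a lower bound in $E_\xi$, since each new
maximum is forced into the relevant club.

The density of $E_\xi$ is proved along with the induction. At a successor
$\xi'+1$, extend $q\rest\xi'$ within $E_{\xi'}$ to decide an element of
$\dot C_{\xi'}$ above $\max q(\xi')$, and append that element. At a limit $\xi$ we
need only consider $q$ whose domain is cofinal in $\xi$. Take a normal cofinal
sequence of ordinals $\xi_i<\xi$, of length less than $\alpha$. Using closure,
build decreasing conditions $q_i\in E_{\xi_i}$ with $q_i\le q\rest\xi_i$, and take
a lower bound.

For (b), observe that by (a) and Lemma \ref{closed} the poset
$\bar\FP*(\dot\FU\times\bar\FQ_\xi)$ is equivalent to a $\mu$-closed poset of size
less than $\kappa$. Applying Fact \ref{std}(3) below the given condition, we can
write
\[
V[G]=V[G_\alpha][\bar H][\bar I][u][g],
\]
where $u$ is $\FU(\bar H)$-generic and $g$ is generic for $\mu$-closed forcing.
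Templates on $\mu$ are copied stationarily often in $V[G]$, because it is a
$\mu$-closed extension of $V$. For $k_0\le k\le k_1$ we have $\{k,m,n\}\in R$, so
Lemma \ref{pres} and Fact \ref{std}(1) give the claim about stationary sets.

The map $j$ merely renames the coordinates of conditions in $\bar H$. So Lemma
\ref{cap}, applied in $V[G]$ to the function added by $u$, gives a lower bound $r$
for $j[\bar H]$. For $\xi'<\xi$ let $q(j(\xi'))$ be the club which $\bar I$ adds at
coordinate $\xi'$, together with the point $\alpha$. As $\cf(\alpha)=\mu$ in
$V[G]$, the point $\alpha$ lies in none of the sets being killed. By induction on
the coordinates, $(r,q)$ is a condition below $j[\bar H*\bar I]$.

For (c), suppose that some condition forces $\bar S_\xi$ to be stationary. Then the
lower bound from (b) forces $\dot S_{j(\xi)}\cap\alpha$ to equal a set which is
stationary in $V[G]$. This contradicts (K1).

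Finally, (b) for $\xi=\bar\zeta$ gives an extension of the original condition which
lies in all the given dense open sets.
\end{proof}

Let $H$ be $\FP_n(\kappa^+)$-generic over $V[G]$. In $V[G][H]$, where GCH holds, a
killing iteration of length $\kappa^+$ is $\kappa^+$-c.c.\ by the $\Delta$-system
lemma, and its proper initial segments have size at most $\kappa$. By bookkeeping,
choose one in which every set of the final model with the property in (K1) occurs
as some $S_\xi$. Let $I$ be generic for it, and let $I_\zeta=I\cap\FQ_\zeta$.

By the chain conditions, each subset of $\kappa$ and each $\mu$-sequence of
ordinals in $V[G][H][I]$ lies in a model
\[
W=V[G][H\rest(\eta+1)][I_\zeta],
\]
where $\eta,\zeta<\kappa^+$ and the iteration up to $\zeta$ belongs to
$V[G][H\rest(\eta+1)]$. It is a killing iteration there too, since (K1) and (K2)
are absolute between the two models. By Lemma \ref{distr}, $V[G][H][I]$ has the
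same $\mu$-sequences as $V[G]$.

It follows that for $k_0\le k\le k_1$, every subset of $S^n_k$ which fails to
reflect in $S^n_m$ has been made non-stationary. This is the first clause.

For the third clause, the functions $F_{k,m}$ witness $\Snr(n,m,k)$ for
$k_1<k<m$. For $k<l<m$, global square gives witnesses to
$\Snr(\kappa,\aleph_l,\aleph_k)$ in $L$ (see \cite[\S1]{CS}). They still work,
because no ${<}\mu$-sequences have been added to $L$.

For the second clause, let $k<k_0$ and let $T\subseteq S^n_k$ be stationary. Take
$W$ as above with $T\in W$. By the product lemma, $H$ is generic over $W$ for the
quotient. All labels on $S^n_k$ equal $n$, and $\cC=\{\{k,n\}\}$ is $R$-closed. By
Lemma \ref{dense}, $T\cap A_{\cC,\eta+1}$ is stationary in $V[G][H][I_\zeta]$, and
by (\ref{legal}) it reflects at no point below $\kappa$. The rest of the killing
iteration is $\omega_{k_0}$-closed, since closing up the union of a shorter
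sequence adds only points of cofinality less than $\aleph_{k_0}$. By Fact
\ref{std}(2), the set $T\cap A_{\cC,\eta+1}$ is stationary in the final model.
\end{proof}

\end{document}
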